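# A short proof of the a priori bounds and equicontinuity for the intermediate long wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrop-Griffiths, Killip and Vişan proved uniform-in-time $H^s$ bounds and equicontinuity of orbits for the intermediate long wave equation, for $-\frac12<s\le0$, by analysing the perturbation determinant of a Lax operator. We give a proof with no Lax operator, traces or determinants. One substitution turns the classical Gardner transform into an equation that can be solved by contraction for data in $H^s$. A single estimate then covers the line and the circle, the endpoint $s=0$, and all depths.

## 1. Introduction

On $\mathbb R$ or $\mathbb T=\mathbb R/\mathbb Z$, consider the intermediate long wave equation of depth $h>0$,

$$q_t=-Tq_{xx}-\tfrac1hq_x-2qq_x,\qquad \widehat{Tf}(\xi)=i\coth(h\xi)\hat f(\xi).\tag{ILW}$$

A *smooth solution* is a real-valued solution in $C(\mathbb R;H^\infty)$. One exists for every real $H^\infty$ initial datum [1]. The Fourier transform is unitary, and on $\mathbb T$ the symbol $\int d\xi$ means summation over $2\pi\mathbb Z$.

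A bounded set $Q\subset H^s$ is *equicontinuous* if $\sup_{q\in Q}\|q(\cdot+y)-q\|_{H^s}\to0$ as $y\to0$. By Plancherel, this is equivalent to

$$\lim_{\kappa\to\infty}\ \sup_{q\in Q}\int_{|\xi|\ge\kappa}(1+\xi^2)^s|\hat q|^2\,d\xi=0 .$$

We reprove the main theorem of Harrop-Griffiths, Killip and Vişan.

**Theorem 1** ([6, Theorem 1.1])**.** *Fix $h_0>0$ and $-\frac12<s\le0$. For $h\ge h_0$, every smooth solution of (ILW) satisfies*

$$\|q(0)\|_{H^s}\big(1+\|q(0)\|_{H^s}\big)^{-2|s|}\lesssim\|q(t)\|_{H^s}\lesssim\|q(0)\|_{H^s}\big(1+\|q(0)\|_{H^s}\big)^{\frac{2|s|}{1-2|s|}}$$

*for all $t\in\mathbb R$, with constants depending only on $s$ and $h_0$. If $Q\subset H^\infty$ is bounded and equicontinuous in $H^s$, then so is the union, over $h\ge h_0$, of all orbits starting in $Q$.*

The same argument gives the shallow-water companion, which concerns the rescaled solution $u(t,x)=\frac3hq(\frac{3t}h,x)$.

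**Theorem 2.** *Fix $K>0$ and $-\frac12<s\le0$, and put $\gamma=|s|/(\frac32-|s|)$. There is $h_0=h_0(s,K)>0$ such that, if $0<h\le h_0$ and $\|u(0)\|_{H^s}\le K$, then for all $t$*

$$\|u(0)\|_{H^s}\big(1+\|u(0)\|_{H^s}\big)^{-\gamma}\lesssim_s\|u(t)\|_{H^s}\lesssim_s\|u(0)\|_{H^s}\big(1+\|u(0)\|_{H^s}\big)^{\gamma}.$$

*If a set of such smooth data is equicontinuous in $H^s$, then so is the union of its orbits over $0<h\le h_0$.*

This contains [6, Theorem 1.2], which is stated for $s<0$ with the larger exponents $2|s|/(\frac32\pm|s|)$.

### Previous work

Chapouto, Forlano, Li, Oh and Pilod [3] obtained $H^s$ bounds for $-\frac12<s<0$ that grow exponentially in time. The only proof of Theorem 1 that we know is that of [6], which follows the determinant method of Killip, Vişan and Zhang [8]. Its ingredients are:

- a series of traces built from the Lax operator, whose conservation is checked order by order;
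- two-sided bounds for a kernel $F(\xi;\kappa,h)$, given by an integral on $\mathbb R$ and a sum on $\mathbb T$, proved by a case analysis in $\xi,\kappa,h$;
- a further asymptotic analysis of $F$ for $s=0$.

Using the same determinant, Chapouto, Li, Oh and Zhao [5, Proposition 1.4] proved a "weakly uniform" version of Theorem 2 at $s=0$. Combined with Theorem 1, their result already implies that endpoint. Killip, Vişan and Wu [7] recently pointed out that this determinant does not generate the classical conservation laws of (ILW), and expressed the transmission coefficient as a ratio of two determinants.

### What is new

Our contribution is the proof. We return to the classical conservation laws, which come from the Gardner (or Bäcklund) transform

$$q=\mu(e^w-1)-Bw$$

of Satsuma, Ablowitz and Kodama [11]; see also [4, Section 3], and [10] for KdV. Here $\mu$ is a parameter and $B$ is a Fourier multiplier.

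This transform looks unsuited to rough data. The symbol of $B$ decays as $\xi\to-\infty$, so $w$ is no smoother than $q$, and $e^w$ cannot be estimated. The new step is the substitution

$$e^{w(x)}=\big(1+m(x)\big)\big(1+m(x+2ih)\big).$$

The function $m$ is one derivative smoother than $q$, and the rough factor $m(x+2ih)$ enters the equation only linearly. The resulting conserved quantity has an explicit quadratic part, which replaces $F$.

The only tools are the Sobolev product estimate, the contraction mapping and implicit function theorems, and the identity theorem for analytic functions.

Two further ideas are borrowed. Integrating over the spectral parameter to recover the $H^s$ norm is the device of [8, 9]. Comparing with the $L^2$ norm when $s=0$ follows [6]. For KdV, low-regularity bounds were obtained from the Miura map by Buckmaster and Koch [2].

## 2. Preliminaries

Fix $-\frac12<s\le0$. Constants in $\lesssim$ and $\simeq$ depend only on $s$. The notation $O(\cdot)$ refers to $\kappa\to\infty$, with constants that may depend on $h$ and $q$. Functions other than $q$ and $u$ may be complex-valued.

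**Products.** For $\kappa\ge1$, let $\|f\|_{H^r_\kappa}^2=\int(\kappa^2+\xi^2)^r|\hat f|^2d\xi$, so that $H^r=H^r_1$. For $|r|\le s+1$ we have the standard estimates

$$\|f\|_{L^\infty}\lesssim\kappa^{-\frac12-s}\|f\|_{H^{s+1}_\kappa},\qquad
\|fg\|_{H^r_\kappa}\lesssim\kappa^{-\frac12-s}\|f\|_{H^{s+1}_\kappa}\|g\|_{H^r_\kappa}.\tag{1}$$

Indeed, Cauchy–Schwarz gives $\|\hat f\|_{L^1}\lesssim\kappa^{-1/2-s}\|f\|_{H^{s+1}_\kappa}$. The case $r=s+1$ follows by Young's inequality, and the others by duality and interpolation. We use $r=s$ and $r=s+1$.

**Multipliers.** Put

$$D=-i\partial_x,\qquad \Lambda=D\coth(hD),\qquad B=\tfrac12(\Lambda+D),\qquad E=e^{-2hD}.$$

The symbol of $B$ is $\xi/(1-e^{-2h\xi})$, extended continuously to $\xi=0$. Hence

$$(1-E)B=D,\qquad(1+E)B=\Lambda.\tag{2}$$

The operator $E$ is translation by $2ih$. It is a continuous homomorphism from the Banach algebra $\{f\in H^1:Ef\in H^1\}$ to $H^1$:

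$$E(fg)=Ef\cdot Eg.\tag{3}$$

To see this, write $e^{-2h\xi}=e^{-2h\eta}e^{-2h(\xi-\eta)}$ inside the convolution $\hat f*\hat g$.

Replacing $q(t,x)$ by $q(t,x+t/h)$ does not change $|\hat q|$. We may therefore write (ILW) as

$$q_t=(\Lambda q-q^2)_x.\tag{4}$$

Multiplying by $q$ and integrating shows that $\|q\|_{L^2}$ is conserved.

**The weight.** Let $c=c(\xi)=\xi\coth(h\xi)-\frac1h$, an even function. Since $1\le x\coth x\le\sqrt{1+x^2}$, we have

$$0\le c\le\min\{|\xi|,\,h\xi^2\}.\tag{5}$$

The quadratic part of our conserved quantity will have the symbol

$$\omega_\kappa(\xi)=\frac{\kappa^2}{\xi^2-(i\kappa-c)^2}=\frac1{1+z},\qquad z=\frac{\xi^2-c^2+2i\kappa c}{\kappa^2}.$$

By (5), $z$ lies in the closed first quadrant, so $\omega_\kappa$ lies in the closed fourth. Moreover $|1+z|^2\ge1+2\operatorname{Re}z+(\operatorname{Im}z)^2\ge1+\xi^2/\kappa^2$. Thus

$$\operatorname{Re}\omega_\kappa-\operatorname{Im}\omega_\kappa\simeq|\omega_\kappa|\le(1+\xi^2/\kappa^2)^{-1/2}.\tag{6}$$

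If $|\xi|\le\kappa$, then $|z|\le3|\xi|/\kappa$. Hence

$$|\omega_\kappa|\ge\tfrac14\quad\text{and}\quad|1-\omega_\kappa|\le3|\xi|/\kappa\qquad\text{for }|\xi|\le\kappa.\tag{7}$$

## 3. The classical conservation law

Set $\mu=\frac12(\frac1h+i\kappa)$ and consider the Gardner transform

$$q=\mu(e^w-1)-Bw.\tag{8}$$

The symbol of $\mu-B$ is $\frac12(i\kappa-c-\xi)$, which has modulus at least $\kappa/2$. So if $\|q\|_{H^3}\le M$ and $\kappa$ is large in terms of $M$ and $h$, the map

$$w\mapsto(\mu-B)^{-1}\big[q-\mu(e^w-1-w)\big]$$

is a contraction of the ball $\|w\|_{H^3}\le4M/\kappa$, with Lipschitz constant $O(1/\kappa)$. Its fixed point solves (8), and is a $C^1$ function of $q\in H^3$ by the implicit function theorem. For these large $\kappa$, define

$$\beta(\kappa;q)=-\frac{\kappa^2}2\int(e^w-1-w)\,dx.$$

The next lemma is the conservation law of [11].

**Lemma 3.** *Let $q$ be a smooth solution of (4) and $I$ a compact interval. For all sufficiently large $\kappa$, the function $\beta(\kappa;q(t))$ is constant on $I$.*

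*Proof.* For large $\kappa$ we have $w\in C^1(I;H^3)$. Put $g=\mu(e^w-1)$ and $p=Bw$, so that $q=g-p$. By (2) and (3),

$$Dw\cdot\Lambda w=(p-Ep)(p+Ep)=(1-E)(p^2).$$

Applying $B$ gives $B(w_x\Lambda w)=(p^2)_x$. Now let

$$R=w_t-\Lambda w_x-w_x\Lambda w+2gw_x.$$

Using $\Lambda w=2p-Dw$ in the first line and $gw_x=(g-\mu w)_x$ in the second, we find

$$\begin{aligned}
\mu e^wR&=g_t-(\mu e^w\Lambda w-g^2)_x=g_t-(2gp+2\mu p-Dg-g^2)_x,\\
BR&=p_t-(\Lambda p+p^2-2Bg+2\mu p)_x.
\end{aligned}$$

Subtracting, and using $2B-D=\Lambda$, we obtain

$$(\mu-B+g)R=q_t-(\Lambda q-q^2)_x=0.$$

Thus $\frac\kappa2\|R\|_{L^2}\le\|g\|_{L^\infty}\|R\|_{L^2}$. Since $\|g\|_{L^\infty}=O(1)$ uniformly on $I$, we have $R=0$ for large $\kappa$. Therefore

$$\partial_t(e^w-1-w)=\big((e^w-1)\Lambda w\big)_x-2\mu(e^w-1)^2w_x-w_x\Lambda w.$$

The first two terms are exact derivatives and integrate to zero. The last integrates to zero because the symbol of $\partial_x\Lambda$ is odd. ∎

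## 4. The key estimate

So far, $\kappa$ must be large in terms of $\|q\|_{H^3}$. We now continue $\beta$ to a range of $\kappa$ determined by the $H^s$ norm. Let

$$\rho(\kappa)=\Big(1+\frac1{h\kappa}\Big)\kappa^{-\frac12-s}.$$

Both $\rho(\kappa)$ and $\|q\|_{H^s_\kappa}$ are nonincreasing in $\kappa$, and $\rho(\kappa)\to0$ as $\kappa\to\infty$.

**Lemma 4.** *There is $\delta=\delta(s)>0$ with the following property. Let $h>0$ and $\kappa_0\ge1$, and let $q\in H^\infty$ be real with*

$$\rho(\kappa_0)\|q\|_{H^s_{\kappa_0}}\le\delta.\tag{9}$$

*Then $\beta(\kappa;q)$ agrees for large $\kappa$ with a real-analytic function of $\kappa\in[\kappa_0,\infty)$. This function, still denoted by $\beta$, satisfies*

$$\Big|\beta(\kappa;q)-\int\omega_\kappa|\hat q|^2\,d\xi\Big|\lesssim\kappa^{-2s}\rho(\kappa)\|q\|_{H^s_\kappa}^3\qquad\text{for all }\kappa\ge\kappa_0.\tag{10}$$

*Proof.* Write $\rho=\rho(\kappa)$ and $\|\cdot\|=\|\cdot\|_{H^s_\kappa}$.

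**Step 1: the substitution.** For large $\kappa$, put

$$v=(1+E)^{-1}w,\qquad m=e^v-1.$$

Both $v$ and $Ev=w-v$ are $O(1/\kappa)$ in $H^1$. By (3), $Em=e^{Ev}-1$, so $m$ and $Em$ are also $O(1/\kappa)$ in $H^1$. Since $w=v+Ev$, and by (2),

$$e^w=(1+m)(1+Em),\qquad Bw=\Lambda\log(1+m).$$

Write $\varphi(m)=m-\log(1+m)$. Then (8) becomes

$$Lm+N(m)=q,\tag{11}$$

where

$$L=\mu(1+E)-\Lambda=(1+E)(\mu-B),\qquad N(m)=\mu\,m\,Em+\Lambda\varphi(m).$$

Likewise, $e^w-1-w=m\,Em+\varphi(m)+E\varphi(m)$. The functions $\varphi(m)$ and $E\varphi(m)=\varphi(Em)$ are integrable. Their Fourier transforms differ by the factor $e^{-2h\xi}$, so their integrals are equal. Hence

$$\beta(\kappa;q)=-\frac{\kappa^2}2\int\big[m\,Em+2\varphi(m)\big]\,dx.\tag{12}$$

**Step 2: solving (11) for every $\kappa\ge\kappa_0$.** Let

$$X=\{m\in H^{s+1}:Em\in H^s\},\qquad\|m\|_X=\|m\|_{H^{s+1}_\kappa}+\kappa\|Em\|_{H^s_\kappa}.$$

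The symbol $\ell$ of $L$ satisfies

$$\operatorname{Im}\ell=\tfrac\kappa2(1+e^{-2h\xi}),\qquad
\operatorname{Re}\ell=-\tfrac12(1+e^{-2h\xi})(c+\xi)=\frac{e^{-2h\xi}-1}{2h}-c.$$

By (5), the first formula for $\operatorname{Re}\ell$ gives $\operatorname{Re}\ell\le-\xi/2$ when $\xi\ge0$. The second gives $\operatorname{Re}\ell\ge|\xi|+h\xi^2-c\ge|\xi|$ when $\xi<0$. So $2|\ell|$ dominates both $\sqrt{\kappa^2+\xi^2}$ and $\kappa e^{-2h\xi}$, and

$$\|L^{-1}f\|_X\le4\|f\|.$$

Suppose $\rho\|m\|_X$ is small. By (1), $\|m\|_{L^\infty}\le\frac12$, and multiplication by $m$ has norm at most $\frac12$ on $H^{s+1}_\kappa$. Thus $N:X\to H^s$ is given there by a convergent power series, and

$$N'(m)n=\mu(n\,Em+m\,En)+\Lambda\Big(\frac{mn}{1+m}\Big).$$

We have $|\mu|\le(1+\frac1{h\kappa})\kappa$ and $\xi\coth(h\xi)\le(1+\frac1{h\kappa})\sqrt{\kappa^2+\xi^2}$. So (1) gives

$$\|N'(m)n\|\lesssim\rho\,\|m\|_X\|n\|_X.$$

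For small $\delta$, the map $m\mapsto L^{-1}(q-N(m))$ is therefore a $\frac12$-contraction of the ball $\rho\|m\|_X\le9\delta$. Hence (11) has a unique solution in this ball. It satisfies

$$\|m\|_X\le8\|q\|,\qquad\|N(m)\|\lesssim\rho\|q\|^2,\tag{13}$$

and in particular lies in the interior of the ball.

The space $X$ does not depend on $\kappa$, and its norm varies continuously with $\kappa$. Equation (11) is affine in $\kappa$ and analytic in $m$, and $L+N'(m):X\to H^s$ is invertible. By the analytic implicit function theorem and uniqueness, $m\in X$ is a real-analytic function of $\kappa\in[\kappa_0,\infty)$. So is the right side of (12), where $\int m\,Em$ is the bilinear pairing of $H^{s+1}\subset H^{-s}$ with $H^s$.

The function $m$ from Step 1 has $\|m\|_X=O(1)$, while $\rho\to0$. For large $\kappa$ it therefore lies in the ball and equals the solution just constructed. Thus (12) defines the required continuation.

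**Step 3: the quadratic part.** Let $f=Lm=q-N(m)$, so that

$$(1+e^{-2h\xi})\,\hat m(\xi)=\frac{2\hat f(\xi)}{i\kappa-c-\xi}.$$

Symmetrizing in $\xi$ and using $2+e^{-2h\xi}+e^{2h\xi}=(1+e^{-2h\xi})(1+e^{2h\xi})$, we get

$$\begin{aligned}
-\frac{\kappa^2}2\int(m\,Em+m^2)\,dx
&=-\frac{\kappa^2}4\int(1+e^{-2h\xi})(1+e^{2h\xi})\,\hat m(\xi)\hat m(-\xi)\,d\xi\\
&=\int\omega_\kappa(\xi)\hat f(\xi)\hat f(-\xi)\,d\xi.
\end{aligned}$$

Since $|2\varphi(m)-m^2|\lesssim|m|^3$, the left side differs from (12) by at most a constant times

$$\kappa^2\|m\|_{L^\infty}\|m\|_{L^2}^2\lesssim\kappa^{-2s}\rho\|m\|_X^3\lesssim\kappa^{-2s}\rho\|q\|^3.$$

By (6), $|\omega_\kappa|\le\kappa^{-2s}(\kappa^2+\xi^2)^s$. So, by (13), replacing $f$ by $q$ on the right side changes it by at most

$$\kappa^{-2s}\|f-q\|\,(\|f\|+\|q\|)\lesssim\kappa^{-2s}\rho\|q\|^3.$$

As $q$ is real, $\hat q(\xi)\hat q(-\xi)=|\hat q(\xi)|^2$. This proves (10). ∎

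Suppose a smooth solution satisfies (9) at times $0$ and $t$. Then Lemma 3 and the identity theorem give

$$\beta(\kappa;q(t))=\beta(\kappa;q(0))\qquad\text{for all }\kappa\ge\kappa_0.\tag{14}$$

## 5. Proof of the theorems

**Proposition 5.** *There is $\varepsilon=\varepsilon(s)>0$ with the following property. Let $h>0$ and $\kappa\ge1$, and let $q$ be a smooth solution with $\rho(\kappa)\|q(0)\|_{H^s}\le\varepsilon$. If $s<0$, then for all $t$*

$$\|q(t)\|_{H^s_\kappa}\simeq\|q(0)\|_{H^s_\kappa}.\tag{15}$$

*If $s=0$, then for all $t$*

$$\int_{|\xi|\ge\kappa}|\hat q(t)|^2d\xi\lesssim\int\min\Big\{1,\frac{|\xi|}\kappa\Big\}|\hat q(0)|^2d\xi+\rho(\kappa)\|q(0)\|_{L^2}^3.\tag{16}$$

*Proof.* Let $s=0$ and take $\varepsilon=\delta$. The $L^2$ norm is conserved, so (9) holds at all times with $\kappa_0=\kappa$. By (14), $\|q\|_{L^2}^2-\operatorname{Re}\beta(\kappa;q)$ is conserved. By (10), it equals $\int(1-\operatorname{Re}\omega_\kappa)|\hat q|^2d\xi$ up to an error $\lesssim\rho(\kappa)\|q\|_{L^2}^3$. By (6) and (7),

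$$\tfrac14\mathbf 1_{|\xi|\ge\kappa}\le1-\operatorname{Re}\omega_\kappa(\xi)\le3\min\{1,|\xi|/\kappa\}.$$

This gives (16).

Now let $s<0$. For real $q\in H^\infty$ with $\rho(\kappa)\|q\|_{H^s_\kappa}\le\delta$, define

$$\mathcal E(q)=\int_\kappa^\infty\big[\operatorname{Re}\beta(\lambda;q)-\operatorname{Im}\beta(\lambda;q)\big]\,\lambda^{2s}\,\frac{d\lambda}\lambda.$$

We have

$$\int_\kappa^\infty|\omega_\lambda(\xi)|\,\lambda^{2s}\,\frac{d\lambda}\lambda\simeq(\kappa^2+\xi^2)^s,\qquad\int_\kappa^\infty\rho(\lambda)\,\frac{d\lambda}\lambda\lesssim\rho(\kappa).$$

To check the first relation, put $n=\max\{\kappa,|\xi|\}$. By (6) and (7), the range $\lambda\ge n$ contributes $\simeq n^{2s}$. By (6), the remaining range contributes at most $n^{-1}\int_0^n\lambda^{2s}d\lambda\lesssim n^{2s}$.

By (6) and (10), $\mathcal E(q)$ is therefore the sum of a term comparable to $\|q\|_{H^s_\kappa}^2$ and an error $\lesssim\rho(\kappa)\|q\|_{H^s_\kappa}^3$. After decreasing $\delta$, we have $\mathcal E(q)\simeq\|q\|_{H^s_\kappa}^2$.

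By (14), it follows that (15) holds, with some constant $C=C(s)\ge1$, whenever $\rho(\kappa)\|q\|_{H^s_\kappa}\le\delta$ at both times $0$ and $t$. Take $\varepsilon=\delta/(2C)$. Then the bound $\rho(\kappa)\|q(t)\|_{H^s_\kappa}\le\delta$ holds at $t=0$ and implies the same bound with $\delta/2$. By continuity, it holds for all $t$. ∎

**Proof of Theorem 1.** For $h\ge h_0$ we have $\rho(\kappa)\le(1+h_0^{-1})\kappa^{-(1-2|s|)/2}$. So Proposition 5 applies whenever

$$\kappa\ge\kappa_*:=C(s,h_0)\big(1+\|q(0)\|_{H^s}\big)^{\frac2{1-2|s|}}.$$

*Norm bounds.* For $s=0$ they follow from conservation of the $L^2$ norm. For $s<0$, combining (15) with $\|f\|_{H^s_\kappa}\le\|f\|_{H^s}\le\kappa^{|s|}\|f\|_{H^s_\kappa}$ gives

$$\kappa^{-|s|}\|q(0)\|_{H^s}\lesssim\|q(t)\|_{H^s}\lesssim\kappa^{|s|}\|q(0)\|_{H^s}.\tag{17}$$

Taking $\kappa=\kappa_*$ yields the upper bound. For the lower bound, let $a=\|q(0)\|_{H^s}$ and $b=\|q(t)\|_{H^s}$. The upper bound with the two times exchanged gives $a\lesssim_{s,h_0}\max\{b,b^{1/(1-2|s|)}\}$. Hence

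$$b\gtrsim_{s,h_0}\min\{a,a^{1-2|s|}\}\ge a(1+a)^{-2|s|}.$$

*Equicontinuity.* Estimates (15) and (16) give

$$\int_{|\xi|\ge\kappa}(1+\xi^2)^s|\hat q(t)|^2d\xi\lesssim\int\chi_\kappa(\xi)(1+\xi^2)^s|\hat q(0)|^2d\xi+\rho(\kappa)\|q(0)\|_{H^s}^3,\tag{18}$$

where $\chi_\kappa=\big(\frac{1+\xi^2}{\kappa^2+\xi^2}\big)^{|s|}$ if $s<0$, and $\chi_\kappa=\min\{1,|\xi|/\kappa\}$ if $s=0$. In both cases $0\le\chi_\kappa\le1$, and $\chi_\kappa\to0$ locally uniformly as $\kappa\to\infty$. Since $Q$ is bounded and equicontinuous, the right side of (18) tends to zero uniformly for $q(0)\in Q$ and $h\ge h_0$. ∎

**Proof of Theorem 2.** Since $q(0)=\frac h3u(0)$,

$$\rho(\kappa)\|q(0)\|_{H^s}\le\big(h\kappa^{-\frac12-s}+\kappa^{-\frac32-s}\big)\|u(0)\|_{H^s}.$$

Take $h_0=\varepsilon/(2K)$. For $h\le h_0$, Proposition 5 applies whenever

$$\kappa\ge\big(1+2\varepsilon^{-1}\|u(0)\|_{H^s}\big)^{1/(\frac32-|s|)}.$$

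The norm bounds follow from (17) with the least such $\kappa$, or from $L^2$ conservation if $s=0$.

Multiplying (18) by $9/h^2$ gives the same tail estimate for $u$, with last term at most $(h_0\kappa^{-1/2-s}+\kappa^{-3/2-s})K^3$. This tends to zero as $\kappa\to\infty$, and equicontinuity follows as before. ∎
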